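\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{hyperref, amsmath, amssymb, amsthm, fullpage, mathtools}
\usepackage[noabbrev, capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\AddToHook{env/lemma/begin}{\crefalias{theorem}{lemma}}
\newtheorem*{claim*}{Claim}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\intercal}

\title{Positive discrepancy of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that a $3$-uniform hypergraph with $n$ vertices, average degree $d\ge1$ and density at most $1/2$ has positive discrepancy $\Omega(\sqrt d\,n/\log n)$. In every higher uniformity we obtain the optimal bound $\Omega(\sqrt d\,n)$ for $d\le cn^2$, together with the corresponding bound on the minimum bisection of regular hypergraphs.
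\end{abstract}

\section{Introduction} \label{sec:intro}

In 1971, Erd\H{o}s and Spencer \cite{ES71} determined, up to a constant factor, how evenly the edges of a complete hypergraph can be split between two colors. Their problem has two one-sided forms. Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, with $n$ vertices, $m$ edges, density $p=m/\binom nk$ and average degree $d=km/n$. Its \emph{positive} and \emph{negative discrepancy} are
\[
  \disc^\pm(H)=\max_{U\subseteq V(H)}\pm\left(e(U)-p\binom{\abs U}{k}\right),
\]
where $e(U)$ counts the edges inside $U$. For a random $k$-graph with $d\ge1$, Bernstein's inequality and a union bound show that both are $O(\sqrt d\,n)$.

When $p\le1/2$ and $d\ge1$, the larger of the two is always $\Omega(\sqrt d\,n)$. This is due to Erd\H{o}s, Goldberg, Pach, and Spencer \cite{EGPS88} for graphs, and to Bollob\'as and Scott \cite{BS06} and R\"aty and Tomon \cite{RT24a} for hypergraphs. The smaller one can be much smaller: a balanced complete bipartite graph has $\disc^+=O(n)$. Bollob\'as and Scott proved that $\disc^+(H)\disc^-(H)=\Omega(p(1-p)n^{k+1})$ when $p(1-p)\ge1/n$, but for a dense $k$-graph this guarantees only $\disc^+(H)=\Omega(n)$.

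Our subject is the resulting extremal problem: how small can $\disc^+(H)$ be, given $k$, $n$ and $d$? For graphs, R\"aty, Sudakov, and Tomon \cite{RST} proved that $\disc^+=\Omega(\sqrt d\,n)$ for $1\le d\le n^{2/3}$, and that the exponent $2/3$ cannot be raised. See Janzer, Tomon, and Yip \cite{JTY26} for recent sharp results on dense graphs. R\"aty and Tomon \cite{RT24a} obtained the same bound for $k$-graphs in the same range $d\le n^{2/3}$. Since $d$ can be of order $n^{k-1}$, this leaves most densities open.

We solve the problem for $3$-graphs at all densities, up to one logarithmic factor. In contrast with graphs, no $3$-graph is much more balanced on either side than a random one.

\begin{theorem} \label{thm:three}
  There exists $c>0$ such that every $3$-graph $H$ with $n$ vertices, average degree $d\ge1$ and density at most $1/2$ satisfies
  \[
    \min\{\disc^+(H),\disc^-(H)\}\ge\frac{c\sqrt d\,n}{\log n}.
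  \]
\end{theorem}

Complementation exchanges $\disc^+$ and $\disc^-$, so densities above $1/2$ are covered too. In higher uniformity we lose no logarithm, and we extend the known range from $n^{2/3}$ to $n^2$.

\begin{theorem} \label{thm:higher}
  For every $k\ge4$ there exists $c>0$ such that every $k$-graph $H$ with $n$ vertices and average degree $1\le d\le cn^2$ satisfies $\disc^+(H)\ge c\sqrt d\,n$.
\end{theorem}

We deduce \cref{thm:higher} from a result on \emph{bisections}, that is, partitions of the vertices into two parts whose sizes differ by at most one. An edge is \emph{cut} if it meets both parts. Alon \cite{A97} showed that a $d$-regular graph with $d=O(n^{1/9})$ has a bisection cutting at most $m/2-\Omega(\sqrt d\,n)$ edges. R\"aty and Tomon \cite{RT24a} proved the analogue for $d$-regular $k$-graphs with $d\ll n^{1/2}$.

\begin{theorem} \label{thm:bisection}
  For every $k\ge4$ and $K\ge1$ there exists $c>0$ with the following property. Let $H$ be a $k$-graph with $n$ vertices, $m$ edges and average degree $1\le d\le cn^2$, in which at least half of the edges contain no vertex of degree above $Kd$. Then some bisection of $H$ cuts at most
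  \[
    (1-2^{1-k})m-c\sqrt d\,n \quad\text{edges}.
  \]
\end{theorem}

Random $k$-graphs show that the term $\sqrt d\,n$ is optimal in \cref{thm:higher,thm:bisection}. We do not know whether the logarithm in \cref{thm:three} is needed, and for $k\ge4$ we do not settle the range $d>cn^2$. Janzer and Portier \cite{JP25}, who study maximum cuts of hypergraphs, have announced an extension of their methods to positive discrepancy and bisections. We have not seen that work.

Our starting point is an idea of Jiang, Lim, and Parvatikar \cite{JLP26}. To maximize a quadratic form with zero diagonal over the cube, they take a random point of the cube whose second moment dominates the projection onto the positive eigenspace. It follows that an upper bound on such a form controls its trace norm, and hence limits how negative its mean can be at \emph{any} random point with small covariance. This allows us to correlate the vertices strongly, and so profit from the terms of degree three or four, at a known cost in degree two. R\"aty and Tomon \cite{RT24b} had earlier used the trace norm, with a logarithmic loss, to find large cuts in hypergraphs.

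\Cref{sec:trace} contains the trace norm bound and the random points that we need. \Cref{sec:poly} proves a lower bound on the maximum of a multilinear polynomial, and \cref{sec:hyper} applies it to hypergraphs. Examples and open questions appear in \cref{sec:discussion}.

\section{The trace bound} \label{sec:trace}

Positive constants $c$ and $C$ may change from line to line. They depend only on $k$, and on the parameters $K$ and $\kappa$ where these occur. For a matrix, $\norm{\cdot}_r$ is the $\ell_r$-norm of the singular values, and $\ip{\cdot,\cdot}$ is the entrywise inner product. We write $\norm{\cdot}_2$ also for the Euclidean norm of a tensor, and $\abs{\cdot}$ for that of a vector.

Throughout this section and the next,
\[
  f(x)=\sum_{1\le\abs A\le k}a_Ax_A, \qquad x_A=\prod_{i\in A}x_i,
\]
is a multilinear polynomial in $n$ variables with $f(0)=0$. Set
\[
  S=\max_{x\in[-1,1]^n}f(x),\qquad w_B=\sum_{A\supseteq B}\abs{a_A},\qquad \mu=\max_{\abs B=2}w_B.
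\]
By multilinearity, $S$ is attained on $\{\pm1\}^n$. Write the quadratic part of $f$ as $x^\T Qx$ with $Q$ symmetric. Then $Q$ is \emph{hollow}, meaning that its diagonal is zero.

The following lemma rests on the cube section theorem of Ball and Prodromou \cite{BP09}.

\begin{lemma}[Jiang, Lim, and Parvatikar {\cite[Lemma 6]{JLP26}}] \label{lem:hollow}
  If $Q$ is symmetric and hollow, then $\eps^\T Q\eps$ is at least the sum of the positive eigenvalues of $Q$ for some sign vector $\eps$. \qed
\end{lemma}

We also need random points of the cube whose higher moments can be estimated. Let $\Sigma$ be positive semidefinite with diagonal entries at most $1$. Let $y$ be a centered Gaussian vector whose covariance agrees with $\Sigma$ off the diagonal and equals $1$ on it. We call $X=(\sin y_i)_i$ the \emph{sine vector} of $\Sigma$. Note that $X$ and $-X$ have the same law. Part (c) below is a variant of the Gaussian rounding estimate of Janzer and Portier \cite{JP25}.

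\begin{lemma} \label{lem:sine}
  Let $X$ be the sine vector of $\Sigma$, and let $\beta\ge\norm\Sigma_\infty+1$.
  \begin{enumerate}
    \item[(a)] $\E[X_iX_j]=e^{-1}\sinh\Sigma_{ij}$ for $i\ne j$, and $\E[XX^\T]\succeq e^{-1}\Sigma$.
    \item[(b)] $\Var h(X)\le\beta\,\E\abs{\nabla h(X)}^2$ for every polynomial $h$. In particular, $\E[XX^\T]\preceq\beta I$.
    \item[(c)] $\abs{\E X_A}\le C\sum_{i\ne j\in A}\Sigma_{ij}^2$ whenever $3\le\abs A\le k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\Sigma'$ be the covariance of $y$, so that $\Sigma\preceq\Sigma'\preceq\beta I$. For all $i$ and $j$ we have $\E[\sin y_i\sin y_j]=e^{-1}\sinh\Sigma'_{ij}$. Entrywise powers of $\Sigma'$ are positive semidefinite, which gives (a). Part (b) is the Gaussian Poincar\'e inequality together with $\abs{\cos}\le1$. For (c), writing each sine in terms of exponentials gives
  \[
    \abs{\E X_A}=(2\sqrt e)^{-\abs A}\,\abs[\bigg]{\sum_{\eps\in\{\pm1\}^A}\eps_A\exp\Bigl(-\sum_{i<j\in A}\eps_i\eps_j\Sigma_{ij}\Bigr)}.
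  \]
  Expand the exponential. As $\abs A\ge3$, its constant and linear terms cancel in the sum over $\eps$, and the remainder is at most $C\sum_{i\ne j\in A}\Sigma_{ij}^2$.
\end{proof}

For $\Sigma$ of order at most $n$ we have $\norm\Sigma_2^2\le\norm\Sigma_\infty\tr\Sigma\le\beta n$. Hence (c) yields
\begin{equation} \label{eq:tail}
  \sum_{\abs A\ge3}\abs{a_A}\,\abs{\E X_A}\le C\mu\norm\Sigma_2^2\le C\mu\beta n.
\end{equation}
This is enough to carry the argument of \cite{JLP26} to polynomials of higher degree.

\begin{lemma} \label{lem:trace}
  If $f$ has degree at most $3$, then $\norm Q_1\le2S$. In general, $\norm Q_1\le C(S+\mu n)$.
\end{lemma}

\begin{proof}
  Since $\tr Q=0$, the positive eigenvalues of $Q$ sum to $\norm Q_1/2$. In degree at most $3$ we have $\eps^\T Q\eps=(f(\eps)+f(-\eps))/2\le S$, so \cref{lem:hollow} gives the first bound.

  In general, let $X$ be the sine vector of the projection $P$ onto the positive eigenspace of $Q$. We use that $Q$ is hollow, that $\abs{\sinh z-z}\le z^2$ on $[-1,1]$, and \eqref{eq:tail}. Together they give
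  \[
    S\ge\E f(X)\ge e^{-1}\tr(QP)-C\mu n=\frac{\norm Q_1}{2e}-C\mu n. \qedhere
  \]
\end{proof}

Our last tool is a fourth moment form of the noncommutative Khintchine inequality of Lust-Piquard \cite{L86}, adapted to sine vectors.

\begin{lemma} \label{lem:fourth}
  Let $X$ and $\beta$ be as in \cref{lem:sine}, and let $R=\sum_uX_uR_u$ for fixed matrices $R_u$. Then
  \[
    \E\norm R_4^4\le\beta^2\norm[\Big]{\sum_uR_uR_u^\T}_2^2+4\beta^2\norm[\Big]{\sum_uR_u^\T R_u}_2^2.
  \]
\end{lemma}

\begin{proof}
  By \cref{lem:sine}(b), $\E[RR^\T]\preceq\beta\sum_uR_uR_u^\T$ and $\E[R^\T R]\preceq\beta\sum_uR_u^\T R_u$. The first inequality bounds $\norm{\E[RR^\T]}_2^2$. Applying \cref{lem:sine}(b) to each entry of $RR^\T$ and then using the second inequality, we get
  \[
    \E\norm{RR^\T-\E[RR^\T]}_2^2\le4\beta\sum_u\E\tr(R^\T R\,R_u^\T R_u)\le4\beta^2\norm[\Big]{\sum_uR_u^\T R_u}_2^2.
  \]
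  Add the two bounds, and recall that $\norm R_4^4=\norm{RR^\T}_2^2$.
\end{proof}

A \emph{flattening} of a tensor is the matrix obtained by using some of its indices for rows and the others for columns. The two norms on the right of \cref{lem:fourth} are the quantities $\norm F_4^4$ for the flattenings $F$ of the tensor $(R_u)_u$ in which $u$ joins the columns and the rows, respectively. The lemma can therefore be iterated.

\section{The lower bound for polynomials} \label{sec:poly}

Define
\[
  W_q=\sum_{\abs A=q}a_A^2 \quad\text{and}\quad \Delta_q=\max_i\sum_{\abs A=q,\ A\ni i}a_A^2.
\]
The classical method of Bohnenblust and Hille \cite{BH31} shows that $\max\abs f\ge cW_q/\sqrt{\Delta_q}$. One splits the variables into $q$ blocks, chooses all blocks but one at random, and aligns the last block with the resulting linear form; see also \cite{ES71,B15}. The difficulty is to obtain a large \emph{positive} value.

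\begin{theorem} \label{thm:poly}
  \begin{enumerate}
    \item[(a)] If $f$ has degree $3$, then $S\ge cW_3/(\sqrt{\Delta_3}\log n)$.
    \item[(b)] If $W_4>0$ and $\sum_{\abs B=4}w_B^2\le\kappa W_4$, then $S+\mu n\ge cW_4/\sqrt{\Delta_4}$.
  \end{enumerate}
\end{theorem}

The aligned block may have a covariance as large as some $b\gg1$, and by \cref{lem:trace} this can cost about $bS$. To compensate, we give the other blocks covariance $b$ as well. The gain is then multiplied by $b^{(q-1)/2}$, which keeps up with the cost exactly when $q\ge3$.

\begin{proof}[Proof of \cref{thm:poly}]
  Set $q=3$ and $\sigma=S$ in (a), and $q=4$ and $\sigma=S+\mu n$ in (b). By \cref{lem:trace}, $\norm Q_1\le C\sigma$. Rescale $f$ so that $\Delta_q=1$. Then $W_q\le n$, so in (b) we may assume that $\mu\le1$.

  For a partition of the variables into blocks $V_1,\dots,V_q$, let $T$ be the tensor on $V_1\times\dots\times V_q$ with entries $a_{\{i_1,\dots,i_q\}}$. We also view $T$ as a multilinear form. Averaging over random partitions, we fix one for which $\omega=\norm T_2^2$ is at least $cW_q$. It suffices to prove $\omega\le C\sigma\log n$ in (a) and $\omega\le C\sigma$ in (b).

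  \medskip\noindent\textbf{Step 1: Scales.} Let $N_\ell=F_\ell F_\ell^\T$, where $F_\ell$ is the flattening of $T$ with rows indexed by $V_\ell$. The diagonal entries of $N_\ell$ are at most $1$, so its eigenvalues lie in $[0,n]$. Let $b$ range over the powers of two in $[1,n]$. Call $[0,2)$ band $1$, and call $[b,2b)$ band $b$ for $b\ge2$.

  Fix $b$ and an ordering of the blocks, and number the blocks in that order. Let $P_\ell$ be the spectral projection of $N_\ell$ onto
  \[
    \text{the bands at most $b$ if $\ell=1$},\qquad \text{band $b$ if $\ell=2$},\qquad \text{the bands at least $b$ if $\ell\ge3$}.
  \]
  Then $P_\ell N_\ell P_\ell\preceq2bI$ for $\ell\le2$. For $\ell\ge2$, the diagonal entries of $bP_\ell$ are at most $1$: this is clear for $b=1$, and otherwise $bP_\ell\preceq N_\ell$. Set
  \[
    \tau=\norm{(P_1\otimes\dots\otimes P_q)T}_2^2,\qquad \bar T=(P_1\otimes P_2\otimes I\otimes\dots\otimes I)T,\qquad \bar\tau=\norm{\bar T}_2^2.
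  \]
  Summing over all $b$ and all orderings, we have
  \begin{equation} \label{eq:sums}
    \sum\tau\ge\omega \quad\text{and}\quad \sum\bar\tau\le q!\,\omega.
  \end{equation}
  Indeed, $T$ is an orthogonal sum of components indexed by $q$-tuples of bands. Each component is counted by $\tau$ when the blocks are sorted by band and $b$ is the second smallest band. The second inequality holds because, for a fixed ordering, the projections $P_2$ for different $b$ are orthogonal.

  \medskip\noindent\textbf{Step 2: A random matrix.} For $\ell\ge3$, let $Y_\ell$ be independent sine vectors of $bP_\ell$. Thus $e^{-1}bP_\ell\preceq\E[Y_\ell Y_\ell^\T]\preceq2bI$. Define the $V_1\times V_2$ matrices
  \[
    M=b^{-(q-2)/2}\,T(\cdot,\cdot,Y_3,\dots,Y_q) \quad\text{and}\quad R=P_1MP_2=b^{-(q-2)/2}\,\bar T(\cdot,\cdot,Y_3,\dots,Y_q),
  \]
  with rows $M_i$ and $R_i$. We need three estimates:
  \begin{equation} \label{eq:moments}
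    c\tau\le\E\norm R_2^2\le C\bar\tau,\qquad \E\norm R_4^4\le Cb\bar\tau,\qquad \E\sum_i\abs{M_i}\abs{R_i}^2\le C\bar\tau.
  \end{equation}
  The first follows from the bounds on $\E[Y_\ell Y_\ell^\T]$.

  For the second, $q-2$ applications of \cref{lem:fourth} give $\E\norm R_4^4\le C\sum_F\norm F_4^4$. Here $F$ runs over the flattenings of $\bar T$ with block $1$ among the rows and block $2$ among the columns. As $\norm F_4^4\le\norm F_\infty^2\bar\tau$, it is enough to check that $\norm F_\infty^2\le2b$. If block $1$ or block $2$ is alone on its side, this follows from $P_\ell N_\ell P_\ell\preceq2bI$. Otherwise $q=4$ and each side has two blocks. The corresponding flattening of $T$ then has absolute row and column sums at most $\mu\le1$, so its operator norm is at most $1$. Projections do not increase this norm.

  For the third, the same iteration applied to the single row $R_i$ gives $\E\abs{R_i}^4\le C\norm{\bar T_i}_2^4$, where $\bar T_i$ is the slice of $\bar T$ at $i\in V_1$. Also $\E\abs{M_i}^2\le C(N_1)_{ii}\le C$. Now apply the Cauchy--Schwarz inequality for each $i$ and sum.

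  \medskip\noindent\textbf{Step 3: The first two blocks.} Let $\Lambda\ge1$ and $0<t\le1$ be parameters, on which $c$ and $C$ will not depend. Let $\Pi$ be the spectral projection of $R^\T R$ onto $(0,\Lambda b]$. Let $D$ be diagonal, with $D_{ii}=1$ if $\abs{R_i}^2\le\Lambda$ and $D_{ii}=0$ otherwise. The truncated matrix $R'=DR\Pi$ satisfies
  \[
    \norm{R'}_\infty^2\le\Lambda b,\qquad \abs{R'_i}\le\min\{\abs{R_i},\sqrt\Lambda\},\qquad R'P_2=R'.
  \]
  Conditionally on $Y_3,\dots,Y_q$, let $(Y_1,Y_2)$ be the sine vector of the matrix
  \[
    \Sigma=\begin{pmatrix}t\Lambda^{-1/2}R'\\ \sqrt b\,P_2\end{pmatrix}\begin{pmatrix}t\Lambda^{-1/2}R'\\ \sqrt b\,P_2\end{pmatrix}^{\!\T},
  \]
  indexed by $V_1\cup V_2$. Its diagonal entries are at most $1$, and $\norm\Sigma_\infty\le2b$. Its block on $V_2$ is the fixed matrix $bP_2$, so $Y_2,\dots,Y_q$ are independent. Write $Y=(Y_1,\dots,Y_q)$ and $\Gamma=\E\,T(Y_1,\dots,Y_q)$.

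  \begin{claim*}
    We have $\Gamma\ge t\,b^{(q-1)/2}\Lambda^{-1/2}\bigl(c\tau-C\bar\tau/\sqrt\Lambda\bigr)$.
  \end{claim*}
  \begin{proof}[Proof of Claim]
    By \cref{lem:sine}(a), $\Gamma=e^{-1}b^{(q-2)/2}\,\E\sum_{i\in V_1,j\in V_2}M_{ij}\sinh\Sigma_{ij}$. For these $i$ and $j$ we have $\Sigma_{ij}=t\sqrt{b/\Lambda}\,R'_{ij}$ and $\Sigma_{ij}^2\le\Sigma_{ii}\le\abs{R'_i}^2/\Lambda$. Since $\abs{\sinh z-z}\le\abs z^3$ on $[-1,1]$,
    \[
      \sum_{i,j}M_{ij}\sinh\Sigma_{ij}\ge t\sqrt{b/\Lambda}\,\Bigl(\ip{M,R'}-\Lambda^{-1/2}\sum_i\abs{M_i}\abs{R_i}^2\Bigr).
    \]
    Next, $R\Pi=P_1R\Pi P_2$, so
    \[
      \ip{M,R\Pi}=\norm{R\Pi}_2^2\ge\norm R_2^2-\frac{\norm R_4^4}{\Lambda b}.
    \]
    The rows removed by $D$ have $\abs{R_i}>\sqrt\Lambda$, so $\ip{M,R\Pi-R'}\le\Lambda^{-1/2}\sum_i\abs{M_i}\abs{R_i}^2$. Take expectations and use \eqref{eq:moments}.
  \end{proof}

  \noindent\textbf{Step 4: The cost.} We now bound $\Gamma$ from above.

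  \begin{claim*}
    We have $\Gamma\le Cb\sigma$ in (a), and $\Gamma\le C(b\sigma+t^2b^{3/2}\omega)$ in (b).
  \end{claim*}
  \begin{proof}[Proof of Claim]
    The polynomial $G(s)=S-\E f(s_1Y_1,\dots,s_qY_q)$ is nonnegative on $[-1,1]^q$, and its coefficient of $s_1\cdots s_q$ is $-\Gamma$. Let $G_0$ be the average of $G$ over all sign changes of $s_1,\dots,s_q$. Then $0\le G\le2^qG_0$ on $[-1,1]^q$. All norms on the polynomials of degree at most $k$ in $q$ variables are equivalent, so $\Gamma\le C\max G_0$.

    Fix $s\in[-1,1]^q$, and put $a'_A=a_A\prod_\ell s_\ell^{\abs{A\cap V_\ell}}$. Then $G_0(s)=S-\sum_Aa'_A\,\E Y_A$, where $A$ runs over the nonempty sets meeting every block in an even number of elements. These sets fall into four cases, and only the first occurs in (a).

    \medskip\noindent\textbf{Case 1: $\abs A=2$.} Let $Q_\ell$ be the principal submatrix of $Q$ on $V_\ell$. By \cref{lem:sine}(b), $\E[Y_\ell Y_\ell^\T]\preceq3bI$ for every $\ell$. So these sets contribute at most
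    \[
      \sum_\ell\abs[\big]{\tr\bigl(Q_\ell\,\E[Y_\ell Y_\ell^\T]\bigr)}\le Cb\norm Q_1\le Cb\sigma.
    \]

    \noindent\textbf{Case 2: $\abs A\ge4$ and $A\cap V_1=\emptyset$.} The vector $(Y_2,Y_3,Y_4)$ is the sine vector of a block diagonal matrix of norm at most $b$. By \eqref{eq:tail}, the contribution is at most $C\mu bn$.

    \medskip\noindent\textbf{Case 3: $A\cap V_1\ne\emptyset$ and $\abs{A\cap(V_1\cup V_2)}\ge4$.} Condition on $Y_3,Y_4$, whose coordinates are at most $1$ in absolute value, and apply \cref{lem:sine}(c) to $A\cap(V_1\cup V_2)$. The contribution is at most $C\mu\,\E\norm\Sigma_2^2\le C\mu bn$.

    \medskip\noindent\textbf{Case 4: $A=\{i,j\}\cup B$ with $i,j\in V_1$ and $\emptyset\ne B\subseteq V_3\cup V_4$.} These sets contribute $\sum_{i<j}\E[h_{ij}\rho_{ij}]$, where $h_{ij}=\sum_Ba'_{\{i,j\}\cup B}Y_B$ and $\rho_{ij}=e^{-1}\sinh\Sigma_{ij}$. Since $\abs{\rho_{ij}}\le\abs{\Sigma_{ij}}$,
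    \begin{equation} \label{eq:rho}
      \sum_{i<j}\E\rho_{ij}^2\le t^4\Lambda^{-2}\,\E\norm{R'R'^\T}_2^2\le t^4b\,\E\norm R_2^2\le Ct^4b\omega\le Cbn.
    \end{equation}
    Let $\Theta=bP_3\oplus bP_4$. By \cref{lem:sine}, $\abs{\E Y_B}\le C\sum_{u\ne v\in B}\abs{\Theta_{uv}}$. Using $\abs{\Theta_{uv}\,\E\rho_{ij}}\le\Theta_{uv}^2+\E\rho_{ij}^2$, we obtain
    \[
      \sum_{i<j}\abs{\E h_{ij}\,\E\rho_{ij}}\le C\mu\Bigl(\norm\Theta_2^2+\sum_{i<j}\E\rho_{ij}^2\Bigr)\le C\mu bn.
    \]
    It remains to bound the covariances of $h_{ij}$ and $\rho_{ij}$. The polynomial $h_{ij}$ is even in $(Y_3,Y_4)$, so its partial derivatives are odd and have mean zero. Two applications of \cref{lem:sine}(b) give
    \[
      \Var h_{ij}\le4b^2\sum_{u\ne v}\E(\partial_u\partial_vh_{ij})^2\le4b^2\sum_{u\ne v}w_{\{i,j,u,v\}}^2.
    \]
    By the hypothesis of (b), $\sum_{i<j}\Var h_{ij}\le Cb^2\omega$. Together with \eqref{eq:rho} and the Cauchy--Schwarz inequality, this bounds the sum of the covariances by $Ct^2b^{3/2}\omega$ in absolute value.
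  \end{proof}

  \noindent\textbf{Step 5: Summing over the scales.} In (a), take $t=1$. The two claims give
  \[
    c\tau\le C\bar\tau/\sqrt\Lambda+C\sqrt\Lambda\,\sigma.
  \]
  Sum over the $O(\log n)$ choices of $b$ and of the ordering. By \eqref{eq:sums}, a large constant $\Lambda$ yields $\omega\le C\sigma\log n$.

  In (b), take $t=\delta b^{-1/4}$ with $0<\delta\le1$. Now the claims give
  \[
    c\tau\le C\bar\tau/\sqrt\Lambda+C\sqrt\Lambda\,b^{-1/4}(\sigma/\delta+\delta\omega).
  \]
  The sum of $b^{-1/4}$ over the powers of two converges, so $c\omega\le C\omega/\sqrt\Lambda+C\sqrt\Lambda(\sigma/\delta+\delta\omega)$. Choosing $\Lambda$ large and then $\delta$ small, we conclude that $\omega\le C\sigma$.
\end{proof}

\section{Discrepancy and bisections} \label{sec:hyper}

We first dispose of hypergraphs in which most edges contain a vertex of high degree.

\begin{lemma} \label{lem:degree}
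  Let $Z$ be the set of vertices of degree above $4kd$ in a $k$-graph $H$. If more than half of the $m$ edges meet $Z$, then $\disc^+(H)$ and $\disc^-(H)$ are both at least $2^{-k}m/5$.
\end{lemma}

\begin{proof}
  Note that $\abs Z\le n/(4k)$. Let $U$ be a uniformly random subset of $V(H)\setminus Z$. Then $\E e(U)\le\frac12\cdot2^{-k}m$ and $p\,\E\binom{\abs U}k\ge\frac34\cdot2^{-k}m$. On the other hand, $\E e(U\cup Z)\ge\frac32\cdot2^{-k}m$, while
  \[
    p\,\E\binom{\abs{U\cup Z}}k\le2^{-k}m\Bigl(1+\frac{\abs Z}n\Bigr)^k\le\frac{13}{10}\cdot2^{-k}m. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of \cref{thm:three}]
  Since $m=dn/3\ge\sqrt d\,n/3$, \cref{lem:degree} lets us assume that at least $m/2$ edges avoid $Z$. The polynomial
  \[
    f(x)=\sum_{\abs A=3}\bigl(\mathbf 1_{A\in H}-p\bigr)\prod_{i\in A}\frac{1+x_i}2
  \]
  vanishes at $0$, and the maxima of $f$ and $-f$ over the cube are $\disc^+(H)$ and $\disc^-(H)$. Set the variables in $Z$ to zero. As $p\le1/2$, the resulting polynomial has $W_3\ge m/512$. It also has $\Delta_3\le12d+p^2\binom{n-1}2\le13d$. Apply \cref{thm:poly}(a) to this polynomial and to its negative.
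\end{proof}

For bisections, we follow Conlon, Fox, Kwan, and Sudakov \cite{CFKS19} in treating pairs of high codegree separately. We then enforce balance by pairing the vertices at random. Write $\deg(A)$ for the number of edges containing $A$.

\begin{proof}[Proof of \cref{thm:bisection}]
  We may assume that $K\ge4$. Put $\alpha=1/(16Kk)$ and $\lambda=\eta\sqrt d$, where $\eta\in(0,1]$ is a small constant chosen below. The constant in the theorem is chosen last, so we may assume that $1/n$ and $d/n^2$ are as small as we wish. A sign vector $x$ leaves exactly $2^{1-k}(m+g(x))$ edges uncut, where
  \[
    g(x)=\sum_{e\in H}\ \sum_{\substack{\emptyset\ne A\subseteq e\\ \abs A\text{ even}}}x_A.
  \]
  We need a bisection with $g(x)=\Omega(\sqrt d\,n)$. Take a maximal family $\mathcal M$ of disjoint pairs with $\deg>\lambda$.

  \medskip\noindent\textbf{Case 1: $\abs{\mathcal M}\ge\alpha n$.} Keep $2\lfloor\alpha n/2\rfloor$ pairs of $\mathcal M$ and group them into couples at random. Group the remaining vertices into couples at random too, leaving at most one vertex alone. Independently for each couple, give one member a random sign and the other member the opposite sign. Both vertices of a kept pair receive the sign of that pair, and a lone vertex receives an independent sign. The result is a bisection.

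  In expectation, at most $Cm/n\le Cd$ edges meet both members of some couple. For every other edge $e$ and every $A\subseteq e$, the mean of $x_A$ over the signs is $0$ or $1$, and it is $1$ if $A$ is a kept pair. Hence $\E g\ge\alpha n\lambda/2-Cd$, which is $\Omega(\sqrt d\,n)$ once $d/n^2$ is small enough.

  \medskip\noindent\textbf{Case 2: $\abs{\mathcal M}<\alpha n$.} Let $U_0$ consist of the vertices of degree at most $Kd$ that are not covered by $\mathcal M$. Every pair in $U_0$ has $\deg\le\lambda$. Given $U_s$, set
  \[
    F_s=\sum_{A\subseteq U_s,\ \abs A=4}\deg(A)^2,
  \]
  and obtain $U_{s+1}$ by deleting a vertex for which the decrease $D_s=F_s-F_{s+1}$ is largest. Let $s_0=\lceil\alpha n\rceil$. For $s\le s_0$, the set $U_s$ has at least $n/2$ vertices and spans at least $m/2-4\alpha n\cdot Kd=m/4$ edges, so $F_s\ge m/4$. Therefore
  \[
    \sum_{s<s_0}\frac{D_s}{F_s^2}\le\sum_{s<s_0}\Bigl(\frac1{F_{s+1}}-\frac1{F_s}\Bigr)\le\frac4m.
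  \]
  For some $s$, writing $U$, $F$, $D$ for $U_s$, $F_s$, $D_s$, we thus have
  \begin{equation} \label{eq:peel}
    F/\sqrt D\ge\sqrt{\alpha nm}/2\ge c\sqrt d\,n.
  \end{equation}

  Group all the vertices into couples uniformly at random, leaving at most one alone. Give each couple a variable $z$, and substitute $z$ and $-z$ for its two vertices in $g$. Reduce using $z^2=1$ to get a multilinear polynomial $\tilde g$. Every value of $\tilde g$ at a sign vector is the value of $g$ at a bisection. Let $f$ be obtained from $\tilde g-\tilde g(0)$ by setting to zero all variables except those of the couples inside $U$. Then some bisection has $g\ge\tilde g(0)+S$, where $S$ is the maximum of $f$.

  For a set $B$ of couples inside $U$, we have $w_B\le2^k\sum_A\deg(A)$, where $A$ runs over the transversals of $B$. Consequently, the parameters of $f$ always satisfy
  \begin{equation} \label{eq:params}
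    \mu\le C\lambda,\qquad \Delta_4\le CD,\qquad W_4\le\sum_{\abs B=4}w_B^2\le CF.
  \end{equation}

  \begin{claim*}
    We have $\E W_4\ge cF$.
  \end{claim*}
  \begin{proof}[Proof of Claim]
    Fix a $4$-set $A\subseteq U$ with $\deg(A)\ge1$. With probability at least $1/20$, all four partners of its vertices lie in $U\setminus A$. In that event, let $B$ be the set of the four couples. Call an edge \emph{bad} if it meets all four couples, and it either fails to contain $A$ or contains a whole couple.

    At most $\lambda$ edges contain $A$, and each contains a couple with probability $O(1/n)$. An edge that misses exactly $j\ge1$ vertices of $A$ contains their partners with probability $O(n^{-j})$. The number of such edges is $O(\lambda)$ for $j\le2$, is $O(d)$ for $j=3$, and is at most $m$ for $j=4$. So a bad edge exists with probability at most $C(\lambda/n+d/n^3)\le1/40$.

    If no edge is bad, then $A$ is the only transversal of $B$ lying in an edge, and the coefficient of $B$ in $f$ is $\pm\deg(A)$. Summing over $A$ gives $\E W_4\ge F/40$.
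  \end{proof}

  By the claim and \eqref{eq:params}, $W_4\ge cF$ with probability at least $c$. Only edges containing a couple contribute to $\tilde g(0)$, so $\E\abs{\tilde g(0)}\le Cd$. By Markov's inequality, some grouping has both $W_4\ge cF$ and $\tilde g(0)\ge-Cd$. For this grouping, \cref{thm:poly}(b) applies with $\kappa\le C$. By \eqref{eq:peel} and \eqref{eq:params},
  \[
    \tilde g(0)+S\ge c\sqrt d\,n-C\eta\sqrt d\,n-Cd,
  \]
  where $c$ and $C$ do not depend on $\eta$. Choosing $\eta$ small, and then $d/n^2$ small, completes the proof.
\end{proof}

\begin{proof}[Proof of \cref{thm:higher}]
  By \cref{lem:degree}, we may assume that \cref{thm:bisection} applies with $K=4k$. It gives a bisection $U_1,U_2$ with $e(U_1)+e(U_2)\ge2^{1-k}m+c\sqrt d\,n$. Among all bipartitions, bisections minimize $\binom{\abs{U_1}}k+\binom{\abs{U_2}}k$. The mean of this quantity over a random bipartition is $2^{1-k}\binom nk$. Hence $p\binom{\abs{U_1}}k+p\binom{\abs{U_2}}k\le2^{1-k}m$, and one of the two parts shows that $\disc^+(H)\ge c\sqrt d\,n/2$.
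\end{proof}

\section{Concluding remarks} \label{sec:discussion}

The two discrepancies of a $3$-graph need not be comparable. The balanced complete tripartite $3$-graph has $\disc^-=\Theta(n^3)$ and $\disc^+=O(n^2)$. By \cref{thm:three}, no $3$-graph with density bounded away from $0$ and $1$ improves on the latter by more than a factor $O(\log n)$. Our logarithm is the number of scales in Step 5, and it would be good to know whether it can be removed.

\Cref{thm:bisection} fails for $k=3$. In a Steiner triple system we have $d=(n-1)/2$ and $g(x)=\sum_{i<j}x_ix_j$, so every bisection cuts more than $3m/4$ edges.

Some upper bound on $d$ is also needed in \cref{thm:higher}, at least for $k=4$. Let $n$ be even, fix $\chi\in\{\pm1\}^n$ with zero sum, and let the edges be the $4$-sets $A$ with $\chi_A=-1$. If $\abs U=u$ and $\sum_{i\in U}\chi_i=s$, then
\[
  e(U)-\frac12\binom u4=-\frac{s^4-(6u-8)s^2+3u^2-6u}{48}\le O(n^2).
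\]
This hypergraph has density $1/2-O(n^{-2})$, so its positive discrepancy is $O(n^2)$, whereas $\sqrt d\,n$ has order $n^{5/2}$. For $4$-graphs, the bound $\disc^+=\Omega(\sqrt d\,n)$ therefore breaks down somewhere between $d\approx n^2$ and $d\approx n^3$. We leave open where this happens.

\end{document}
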